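\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage[top=3cm, bottom=3cm, left=2.3cm, right=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
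\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short construction of the stochastic Burgers\\ generator and of its Markov process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gubinelli and Perkowski that the Kolmogorov backward equation and the martingale problem for the stochastic Burgers equation are well posed on their domain of controlled functions. The analysis rests on one inequality: the generator stays coercive when it is conjugated with any real power of a shifted number operator. The process is then built directly from the semigroup, without approximating the equation. The proof also gives the uniqueness of energy solutions, and it covers multi-component and fractional equations and the real line.
\end{abstract}

\section{Introduction}

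Consider on $\R_+\times\T$ the conservative stochastic Burgers equation
\begin{equation}\label{eq:burgers}
 \partial_t u=\Delta u+\partial_x u^2+\sqrt2\,\partial_x\xi ,
\end{equation}
driven by a space-time white noise $\xi$. The law $\mu$ of the spatial white noise is invariant, so $u^2$ has no classical meaning. Pathwise solutions are provided by regularity structures~\cite{Hai14} and paracontrolled distributions~\cite{GIP15}. On the probabilistic side, Assing~\cite{Ass02} studied the formal generator $\LL$, which sends cylinder functions to distributions. Energy solutions were introduced in~\cite{GJ14,GJ13}, and their uniqueness was first obtained from the Cole--Hopf transform~\cite{GP18}.

Gubinelli and Perkowski~\cite{GP20} found a dense domain $\CD(\LL)$ of \emph{controlled functions} that $\LL$ maps into $L^2(\mu)$. Their main result is that the backward equation is well posed on this domain, and that for every initial density in $L^2(\mu)$ the martingale problem has a unique incompressible solution. As an application they recover the uniqueness of energy solutions. Their proof uses Fourier estimates on Fock space, a fixed point construction of controlled functions, dyadic energy estimates, a regularity bootstrap and two compactness arguments.

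The simplest treatment that we know is the one of Gr\"afner and Perkowski \cite{GrP23,Per24}, developed for general Gelfand triples by Gr\"afner, Perkowski and Popat~\cite{GPP24}. There one works with the maximal domain. One truncates the drift in the chaos degree, applies the Lax--Milgram theorem, removes the truncation by weak compactness, and controls the limit through commutators with the number operator. The process is obtained separately, from approximating equations, the It\^o trick and tightness. The uniqueness theorem of~\cite{GPP24} concerns energy solutions, whereas the one of~\cite{GP20} assumes no energy estimate and tests only with controlled functions.

Our aim is to prove the main result of~\cite{GP20}, with its original domain, by a shorter argument than either of these. It is contained in Corollary~\ref{cor:bw} and Theorems~\ref{thm:existence} and~\ref{thm:uniqueness}. The proof has three steps.

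First, if $\NN$ is the number operator, $\alpha$ is any real number and $M$ is large, then $1-\LL$ and its adjoint are coercive for the weight $(M+\NN)^\alpha$. The resolvent equation is then solved in a few lines, with no truncation and no compactness: the weight $\alpha-1$ gives uniqueness, and the weight $-\alpha$ gives existence together with regularity of order $\alpha$. Second, $\CD(\LL)$ lies between two weighted maximal domains, both of which are invariant under the semigroup. So no controlled function ever has to be constructed. Third, the chain rule shows that the semigroup is positive, and a resolvent identity bounds the fourth moment of the increments. Kolmogorov's extension theorem and continuity criterion then produce the process. Galerkin approximations, time reversal, the It\^o trick and tightness play no role in the proof of the main result. This way of constructing the process is mentioned at the end of~\cite[Section~3]{GP20} and set aside, because the continuity of the paths was not available.

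Several ingredients are borrowed. The weighted spaces, the representation of the drift by Malliavin derivatives and the use of the Lumer--Phillips theorem on a maximal domain are from~\cite{GrP23,GPP24}. Weights in the degree are the basic tool behind the graded sector condition \cite{SVY00,KLO12} (see~\cite{HTV12} for a short proof of that criterion), and conjugating with a slowly varying weight is the Combes--Thomas method~\cite{CT73}. Solving an equation through an estimate for its adjoint is classical~\cite{Lio61}, and our positivity argument is the usual one for Dirichlet operators \cite{MR92,Sta99}. For energy solutions we keep the Young integral argument of~\cite{GP20}; Remark~\ref{rmk:increments} explains how we read their hypothesis. No result of~\cite{GP20,GrP23,GPP24} is used in our proofs.

\paragraph{Structure of the paper}
Section~\ref{sec:domain} defines the generator, proves the coercivity estimate and locates the controlled functions. Section~\ref{sec:bw} solves the backward equation. Section~\ref{sec:mp} treats the martingale problem and energy solutions. Section~\ref{sec:ext} covers the variants of~\eqref{eq:burgers} considered in~\cite{GP20}, as well as the convergence of the Galerkin scheme.

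\paragraph{Notation}
Let $\T=\R/\Z$, let $\mathscr S$ be the smooth real functions on $\T$ with mean zero, and let $\mathscr S'$ be the distributions. We write $\mu$ for the law of the mean zero white noise, $\mu[\cdot]$ for its expectation, and $\HH=L^2(\mu)$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. The set $\CC$ consists of the functions $\varphi=\Phi(u(f_1),\dots,u(f_k))$ with $f_i\in\mathscr S$ and $\Phi$ smooth with all derivatives of polynomial growth. If $\Phi$ is a polynomial we write $\varphi\in\CP$. The Malliavin derivative and the generator of the linear equation are
\[
 D_x\varphi=\sum_i\partial_i\Phi\,f_i(x),\qquad
 \LL_0\varphi=\sum_i\partial_i\Phi\,u(\Delta f_i)+\sum_{i,j}\partial_{ij}\Phi\,\langle f_i',f_j'\rangle_{L^2}.
\]
Thus $D_xD_x\varphi$ is the restriction of $D^2\varphi$ to the diagonal. Let $\varphi=\sum_n\varphi_n$ be the chaos decomposition, $\NN\varphi_n=n\varphi_n$, and $S=-\LL_0$. The operator $S$ multiplies the Fourier transform of the kernel of $\varphi_n$ by $4\pi^2(k_1^2+\dots+k_n^2)$. We use the standard identities (see~\cite[Chapter~1]{Nua06} for the Gaussian calculus)
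\begin{gather}
 \langle S\varphi,\psi\rangle=\mu\Big[\int\partial_xD_x\varphi\;\partial_xD_x\psi\,\dd x\Big],\label{eq:dirichlet}\\
 \mu\big[\|D^2\psi_n\|_{L^2}^2\big]=n(n-1)\|\psi_n\|^2,\qquad
 \mu\big[\|\partial_1D^2\psi_n\|_{L^2}^2\big]=(n-1)\|S^{1/2}\psi_n\|^2.\label{eq:meyer}
\end{gather}
For $s,\alpha\in\R$ let $\HH^s_\alpha$ be the completion of $\CP$ under
\[
 \|\varphi\|_{s,\alpha}=\|(1+\NN)^\alpha(1+S)^{s/2}\varphi\|.
\]
Its dual is $\HH^{-s}_{-\alpha}$. Since $\NN$ and $S$ preserve $\CC$, we have $\CC\subset\HH^s_\alpha$ for all $s,\alpha$. The symbol $\lesssim$ denotes an inequality up to a constant factor.

\section{A domain for the generator}\label{sec:domain}

\subsection{The drift as a bilinear form}

For $\varphi,\psi\in\CC$ we define
\begin{equation}\label{eq:g}
 g(\varphi,\psi)=-\mu\Big[\int\partial_xD_x\varphi\;D_xD_x\psi\,\dd x\Big],\qquad
 \langle\GG\varphi,\psi\rangle=g(\varphi,\psi)-g(\psi,\varphi).
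\end{equation}
Lemma~\ref{lem:approx} will show that $\GG$ is the Burgers drift. We set $\LL^\pm=\LL_0\pm\GG$ and $\LL=\LL^+$.

\begin{lemma}\label{lem:G}
We have $g(\varphi,\psi)=\sum_ng(\varphi_n,\psi_{n+1})$ and
\begin{equation}\label{eq:graded}
 |g(\varphi_n,\psi_{n+1})|\lesssim(n+1)^{3/4}\|\varphi_n\|_{1,0}\|\psi_{n+1}\|_{1,0}.
\end{equation}
In particular $\GG$ and $\LL^\pm$ extend to bounded operators $\HH^1_{\alpha+1}\to\HH^{-1}_\alpha$ for every $\alpha\in\R$, and $\langle\LL\varphi,\psi\rangle=\langle\varphi,\LL^-\psi\rangle$ for $\varphi\in\HH^1_\alpha$, $\psi\in\CC$. Moreover, if $v\in\CC$ and $a,b\colon\R\to\R$ are smooth with derivatives of polynomial growth, then
\begin{equation}\label{eq:chain}
 \langle\GG a(v),b(v)\rangle=0.
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $D_x$ lowers the order of a chaos by one. If $h$ is smooth on $\T^2$ and has mean zero in the first variable, then $h(\cdot,y)$ vanishes somewhere, so $h(y,y)^2\le2\|h(\cdot,y)\|_{L^2}\|\partial_1h(\cdot,y)\|_{L^2}$. Integration in $y$ gives
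\begin{equation}\label{eq:trace}
 \int h(y,y)^2\,\dd y\le2\|h\|_{L^2}\|\partial_1h\|_{L^2}.
\end{equation}
With $h=D^2\psi_n$ and~\eqref{eq:meyer} we get $\mu[\int|D_xD_x\psi_n|^2\dd x]\le2n^{3/2}\|\psi_n\|\|S^{1/2}\psi_n\|$. Now~\eqref{eq:graded} follows from the Cauchy--Schwarz inequality and~\eqref{eq:dirichlet}, and the operator bounds follow by summing over $n$. Finally,
\[
 g(a(v),b(v))=-\mu\Big[a'(v)b'(v)\int\partial_xD_xv\;D_xD_xv\,\dd x+\tfrac13a'(v)b''(v)\int\partial_x(D_xv)^3\,\dd x\Big].
\]
The last integral is zero, and what remains is symmetric in $a$ and $b$.
\end{proof}

An \emph{approximation of the identity} is a family $(\rho^\eps)\subset L^2(\T)$ that is bounded in $L^1$ and satisfies $\hat\rho^\eps(k)\to1$ for all $k$. For $\varphi=\Phi(u(f_1),\dots,u(f_k))\in\CP$ we set
\[
 B^\eps(f)=\langle\partial_x(u*\rho^\eps)^2,f\rangle_{L^2},\qquad
 \GG^\eps\varphi=\sum_i\partial_i\Phi\;B^\eps(f_i).
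\]

\begin{lemma}\label{lem:approx}
Let $\varphi\in\CP$ be as above and let $\kappa=1/4$. Then $\GG^\eps\varphi\to\GG\varphi$ weakly in $\HH^{-1}_0$, and for all $\lambda\ge1$
\begin{equation}\label{eq:gain}
 \|(\lambda+S)^{-1/2}\GG^\eps\varphi\|+\|(\lambda+S)^{-1/2}\LL^\pm\varphi\|\le C\lambda^{-\kappa}.
\end{equation}
The constant depends only on $\Phi$ and on upper bounds for $\|f_i\|_{H^2}$ and $\|\rho^\eps\|_{L^1}$.
\end{lemma}

\begin{proof}
Let $V_x=\partial_xD_x\varphi$ and $D^\eps=\rho^\eps*D$, and let $c_\eps$ be the variance of $u*\rho^\eps(x)$. Since $\int V_x\dd x=0$, we have $\GG^\eps\varphi=-\int((u*\rho^\eps)(x)^2-c_\eps)V_x\,\dd x$. Two Gaussian integrations by parts give, for $\psi\in\CP$,
\begin{equation}\label{eq:ibp}
 \langle\GG^\eps\varphi,\psi\rangle=-\mu\Big[\int\big(V_x\,D^\eps_xD^\eps_x\psi+2D^\eps_xV_x\,D^\eps_x\psi+\psi\,D^\eps_xD^\eps_xV_x\big)\dd x\Big].
\end{equation}
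As $\eps\to0$ we may replace $D^\eps$ by $D$. By the symmetry of the derivatives of $\Phi$ we have $2D_xV_x=\partial_x(D_xD_x\varphi)$ and $3D_xD_xV_x=\partial_x(D_xD_xD_x\varphi)$. So the three terms converge to $g(\varphi,\psi)$, $-g(\psi,\varphi)$ and $0$.

To bound $\GG^\eps\varphi$ it suffices to take $\psi$ of degree at most $1+\deg\Phi$. The last two terms in~\eqref{eq:ibp} are then $\lesssim\|\psi\|$, because $\|\rho^\eps*f_i\|_\infty\lesssim\|f_i\|_{H^1}$. The first one is $\lesssim\|\psi\|^{1/2}\|S^{1/2}\psi\|^{1/2}$, by~\eqref{eq:trace} for $h=(\rho^\eps\otimes\rho^\eps)*D^2\psi$. Both expressions are at most $\lambda^{-1/4}\|(\lambda+S)^{1/2}\psi\|$. This proves the bound for $\GG^\eps\varphi$, hence the weak convergence, and hence the same bound for $\GG\varphi$. Finally $\|\LL_0\varphi\|\lesssim1$.
\end{proof}

\subsection{The a priori estimate}

The next lemma is the only a priori estimate that we need. It works because the exponent in~\eqref{eq:graded} is smaller than one.

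\begin{lemma}\label{lem:key}
For every $\alpha\in\R$ there exists $M\ge1$ such that $w=(M+\NN)^\alpha$ satisfies
\begin{equation}\label{eq:key}
 \langle(\lambda-\LL^\pm)\varphi,w^2\varphi\rangle\ge\tfrac12\|w(\lambda+S)^{1/2}\varphi\|^2,
 \qquad\lambda\ge1,\quad\varphi\in\HH^1_{\alpha+1}.
\end{equation}
In particular $\|\varphi\|_{1,\alpha}\lesssim\|(\lambda-\LL^\pm)\varphi\|_{-1,\alpha}$. For $\alpha=0$ the left hand side of~\eqref{eq:key} equals $\|(\lambda+S)^{1/2}\varphi\|^2$.
\end{lemma}

\begin{proof}
By continuity we can assume $\varphi\in\CP$. The operator $\lambda-\LL_0$ contributes $\|w(\lambda+S)^{1/2}\varphi\|^2$. With $w_n=(M+n)^\alpha$, the drift contributes, up to the sign,
\[
 \langle\GG\varphi,w^2\varphi\rangle=\sum_n(w_{n+1}^2-w_n^2)\,g(\varphi_n,\varphi_{n+1}).
\]
This vanishes for $\alpha=0$. In general $|w_{n+1}^2-w_n^2|\lesssim w_nw_{n+1}/(M+n)$, with a constant that depends only on $\alpha$. Since $(n+1)^{3/4}/(M+n)\le M^{-1/4}$, the bound~\eqref{eq:graded} gives
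\[
 |\langle\GG\varphi,w^2\varphi\rangle|\le C_\alpha M^{-1/4}\|w(1+S)^{1/2}\varphi\|^2.
\]
We choose $M$ so that $C_\alpha M^{-1/4}\le1/2$.
\end{proof}

\subsection{Controlled functions}

For $\alpha\ge0$ we consider the weighted maximal domain
\[
 \CD_\alpha=\{\varphi\in\HH^1_\alpha:\LL\varphi\in\HH^0_\alpha\},
\]
with norm $\|\varphi\|_{1,\alpha}+\|\LL\varphi\|_{0,\alpha}$. To describe the domain of~\cite{GP20}, fix any $L\ge1$, let $N_n=L(1+n)^3$, and let $Q$ be the projection that multiplies the Fourier transform of the $n$-th kernel by $\1_{\max_i|k_i|\ge N_n}$.

\begin{definition}\label{def:domain}
We write $\varphi^\sharp=\varphi-S^{-1}Q\GG\varphi$ and
\[
 \CD(\LL)=\{\varphi\in\HH^1_{9/2}:\varphi^\sharp\in\HH^1_{9/2}\cap\HH^2_0\},
\]
normed by the sum of the three norms that appear.
\end{definition}

In~\cite[Section~2.3]{GP20} the constant $L$ is taken so large that $\varphi\mapsto\varphi^\sharp$ has an inverse $\mathcal K$ on $\HH^1_{9/2}$, and the domain is defined as $\mathcal K(\HH^1_{9/2}\cap\HH^2_0)$. This is the same set. We will not need the inverse.

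\begin{lemma}\label{lem:sandwich}
For $\alpha\ge0$ we have
\begin{equation}\label{eq:sharp}
 \|\varphi^\sharp\|_{1,\alpha+7/2}+\|S\varphi^\sharp+\LL\varphi\|_{0,\alpha}\lesssim\|\varphi\|_{1,\alpha+9/2}.
\end{equation}
Consequently $\CD_{11/2}\subset\CD(\LL)\subset\CD_0$, with continuous embeddings.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:G}, the right hand side controls $\|\GG\varphi\|_{-1,\alpha+7/2}$. On the range of $Q$ we have $S\ge1$, which gives the bound for $\varphi^\sharp$. On the range of $1-Q$ we have $S\lesssim(1+\NN)^7$, which gives the bound for $S\varphi^\sharp+\LL\varphi=(1-Q)\GG\varphi$. The embeddings are the cases $\alpha=1$ and $\alpha=0$.
\end{proof}

\section{The Kolmogorov backward equation}\label{sec:bw}

\subsection{The resolvent}

\begin{proposition}\label{prop:resolvent}
Let $\lambda\ge1$, $\alpha\in\R$ and $F\in\HH^{-1}_\alpha$. The equation $(\lambda-\LL)\varphi=F$ has a unique solution $\varphi=R_\lambda F$ in $\bigcup_\beta\HH^1_\beta$. It satisfies $\|\varphi\|_{1,\alpha}\lesssim\|F\|_{-1,\alpha}$ and~\eqref{eq:key} for $\LL$. If $\alpha=0$, then
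\begin{equation}\label{eq:energy}
 \langle F,R_\lambda F\rangle=\|(\lambda+S)^{1/2}R_\lambda F\|^2\le\|(\lambda+S)^{-1/2}F\|^2.
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:key} with exponent $\beta-1$ shows that $\lambda-\LL$ is injective on $\HH^1_\beta$. The same lemma with exponent $-\alpha$ gives for $\psi\in\CP$
\[
 |\langle F,\psi\rangle|\le\|F\|_{-1,\alpha}\|\psi\|_{1,-\alpha}\lesssim\|F\|_{-1,\alpha}\|(\lambda-\LL^-)\psi\|_{-1,-\alpha}.
\]
So $(\lambda-\LL^-)\psi\mapsto\langle F,\psi\rangle$ is a bounded functional on a subspace of $\HH^{-1}_{-\alpha}$. It is represented by some $\varphi\in\HH^1_\alpha$ with $\|\varphi\|_{1,\alpha}\lesssim\|F\|_{-1,\alpha}$, and this $\varphi$ solves the equation.

If $F\in\CP$, then $R_\lambda F\in\HH^1_{\alpha+1}$, so Lemma~\ref{lem:key} gives~\eqref{eq:key} and the identity in~\eqref{eq:energy}. Both extend to $F\in\HH^{-1}_\alpha$ by continuity. The inequality in~\eqref{eq:energy} follows by Cauchy--Schwarz.
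\end{proof}

\subsection{The semigroup and controlled solutions}

We use the Lumer--Phillips theorem \cite[Section~1.4]{Paz83}: a densely defined operator $A$ on a Hilbert space generates a strongly continuous contraction semigroup if $\langle A\varphi,\varphi\rangle\le0$ on its domain and $\lambda-A$ is onto for some $\lambda>0$.

\begin{theorem}\label{thm:bw}
The operator $(\LL,\CD_0)$ generates a strongly continuous contraction semigroup $(T_t)$ on $\HH$. For every $\alpha\ge0$ the space $\CD_\alpha$ is dense in $\HH^0_\alpha$, and for $\varphi_0\in\CD_\alpha$ the function $\varphi(t)=T_t\varphi_0$ belongs to $C(\R_+,\CD_\alpha)\cap C^1(\R_+,\HH^0_\alpha)$. It is the only $\CD_0$-valued solution in $C^1(\R_+,\HH)$ of
\[
 \partial_t\varphi=\LL\varphi,\qquad\varphi(0)=\varphi_0.
\]
\end{theorem}

\begin{proof}
Equip $\HH^0_\alpha$ with the equivalent inner product $\langle\cdot,w^2\cdot\rangle$. By Proposition~\ref{prop:resolvent}, the map $1-\LL\colon\CD_\alpha\to\HH^0_\alpha$ is an isomorphism and $\langle(1-\LL)\varphi,w^2\varphi\rangle\ge\frac12\|w\varphi\|^2$ on $\CD_\alpha$. If $F=(1-\LL)\varphi$ is orthogonal to $\CD_\alpha$, this inequality forces $\varphi=0$, so $\CD_\alpha$ is dense. Therefore $\LL-\frac12$ generates a contraction semigroup on $\HH^0_\alpha$, and we obtain a solution with the stated regularity. For $\alpha=0$, the identity~\eqref{eq:energy} says that
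\begin{equation}\label{eq:dissipative}
 \langle\LL\varphi,\varphi\rangle=-\|S^{1/2}\varphi\|^2,\qquad\varphi\in\CD_0.
\end{equation}
So $\|\varphi(t)\|$ is nonincreasing along every solution. This gives contractivity and uniqueness, and it shows that the solutions for different $\alpha$ agree.
\end{proof}

\begin{corollary}\label{cor:bw}
The domain $\CD(\LL)$ is dense in $\HH$. Let $\alpha\ge0$, $\varphi_0\in\HH^1_{\alpha+9}$ and $\varphi_0^\sharp\in\HH^2_{\alpha+9}$. Then the backward equation has a solution with $\varphi(0)=\varphi_0$ and $\varphi^\sharp\in C(\R_+,\HH^2_\alpha)$. If $\alpha\ge1$, it belongs to $C(\R_+,\CD(\LL))\cap C^1(\R_+,\HH)$ and is unique in this class.
\end{corollary}

\begin{proof}
By~\eqref{eq:sharp} we have $\varphi_0\in\CD_{\alpha+9/2}$, so $T_\cdot\varphi_0\in C(\R_+,\CD_{\alpha+9/2})$. All claims now follow from Lemma~\ref{lem:sandwich} and Theorem~\ref{thm:bw}.
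\end{proof}

In~\cite[Section~3.2]{GP20} the remainder $\varphi_0^\sharp$ is taken in $\HH^{2+2\gamma}_p$, for some $\gamma>3/8$ and a sufficiently large $p$. The corollary shows that $\gamma=0$ and $p=\alpha+9$ are enough.

\section{The martingale problem}\label{sec:mp}

\begin{definition}
Let $u$ be a process with paths in $C(\R_+,\mathscr S')$ and natural filtration $(\CF_t)$. It is \emph{incompressible} if $\sup_{t\le T}\E|\varphi(u_t)|\le C(T)\|\varphi\|$ for all $T>0$ and all measurable $\varphi$. Such a process \emph{solves the martingale problem} if
\[
 \varphi(u_t)-\varphi(u_0)-\int_0^t\LL\varphi(u_s)\,\dd s
\]
is an $(\CF_t)$-martingale for every $\varphi\in\CD(\LL)$.
\end{definition}

\subsection{Existence of solutions}

\begin{lemma}\label{lem:markov}
The operators $T_t$ preserve constants, $\mu$-integrals and positivity.
\end{lemma}

\begin{proof}
The first two claims follow from $\LL^\pm1=0$. Since $T_t=\lim_n(\frac ntR_{n/t})^n$ strongly, it remains to show that $v=R_\lambda F\ge0$ for $F\ge0$. By density we can assume $F\in\CC$, and then $v\in\HH^1_1$. Let $b(x)=-e^{1/x}\1_{x<0}$. This function is smooth and nondecreasing, and it is bounded together with all its derivatives. Take $v_k\in\CP$ converging to $v$ in $\HH^1_1$. By~\eqref{eq:chain} and~\eqref{eq:dirichlet},
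\[
 \langle\LL v_k,b(v_k)\rangle=-\mu\Big[b'(v_k)\int|\partial_xD_xv_k|^2\dd x\Big]\le0.
\]
Here $\LL v_k\to\LL v$ in $\HH^{-1}_0$. The functions $b(v_k)$ are bounded in $\HH^1_0$ and converge to $b(v)$ in $\HH$, hence weakly in $\HH^1_0$. So $\langle\LL v,b(v)\rangle\le0$, and
\[
 \lambda\langle v,b(v)\rangle=\langle F,b(v)\rangle+\langle\LL v,b(v)\rangle\le0.
\]
As $xb(x)$ is positive for $x<0$ and zero otherwise, we get $v\ge0$.
\end{proof}

We realize $\mu$ on the Polish space $H^{-3}(\T)$. By Lemma~\ref{lem:markov} and the usual construction of regular conditional probabilities, each $T_t$ is given $\mu$-almost everywhere by a probability kernel. Kolmogorov's extension theorem yields a stationary process $(u_t)$, under a measure $\P_\mu$, such that $u_t\sim\mu$ and $\E_\mu[\varphi(u_t)|\CF_s]=T_{t-s}\varphi(u_s)$.

\begin{lemma}\label{lem:fourth}
For $|t-s|\le1$ we have $\E_\mu\|u_t-u_s\|_{H^{-3}}^4\lesssim|t-s|^{1+2\kappa}$.
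\end{lemma}

\begin{proof}
For $\varphi,\psi\in\CP$ and $\lambda\ge1$ we have $\lambda R_\lambda\varphi=\varphi+R_\lambda\LL\varphi$ and $\langle(\lambda-\LL^-)\psi,R_\lambda\LL\varphi\rangle=\langle\psi,\LL\varphi\rangle$. Therefore
\begin{equation}\label{eq:expansion}
 \lambda^2\langle\psi,R_\lambda\varphi\rangle=\lambda\langle\psi,\varphi\rangle+\langle\psi,\LL\varphi\rangle+\langle\LL^-\psi,R_\lambda\LL\varphi\rangle,
\end{equation}
and the last term is $O(\lambda^{-2\kappa})$ by~\eqref{eq:energy} and~\eqref{eq:gain}. Let $f\in\mathscr S$ with $\|f\|_{H^2}\le1$, let $X=u(f)$ and $a_j=(-1)^j\binom4j$, and set
\[
 d(t)^4:=\E_\mu|u_t(f)-u_0(f)|^4=\sum_{j=0}^4a_j\langle X^j,T_tX^{4-j}\rangle.
\]
We apply~\eqref{eq:expansion} to the Laplace transform of each summand. By~\eqref{eq:chain} and~\eqref{eq:dirichlet} we have $\langle X^j,\LL X^{4-j}\rangle=-j(4-j)\|f'\|_{L^2}^2\|X\|^2$. Since $\sum_ja_j=\sum_ja_j\,j(4-j)=0$, the first two terms of~\eqref{eq:expansion} cancel in the sum, and
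\[
 \int_0^\infty e^{-\lambda t}d(t)^4\,\dd t\lesssim\lambda^{-2-2\kappa}.
\]
By stationarity $d(h)\le d(t)+d(h-t)$ for $0\le t\le h$. Taking $\lambda=1/h$ we obtain, for $h\le1$,
\[
 d(h)^4\le\frac{16}h\int_0^hd(t)^4\,\dd t\lesssim h^{1+2\kappa}.
\]
For the real Fourier basis $(e_k)_{k\ge1}$ this gives $\E_\mu|u_t(e_k)-u_s(e_k)|^4\lesssim k^8|t-s|^{1+2\kappa}$. As $\|u\|_{H^{-3}}^2\simeq\sum_kk^{-6}u(e_k)^2$, the claim follows from Minkowski's inequality.
\end{proof}

\begin{theorem}\label{thm:existence}
For every probability density $\eta\in L^2(\mu)$ there exists an incompressible solution of the martingale problem with $u_0\sim\eta\,\dd\mu$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fourth} and Kolmogorov's criterion, we can take $u$ continuous in $H^{-3}$ under $\P_\mu$. For $\varphi\in\CD_0$ we have $T_t\varphi-\varphi=\int_0^tT_r\LL\varphi\,\dd r$. By the Markov property, $\varphi(u_t)-\varphi(u_0)-\int_0^t\LL\varphi(u_s)\dd s$ is a square integrable $\P_\mu$-martingale. It remains a martingale under $\P=\eta(u_0)\P_\mu$, and $\E|\psi(u_t)|\le\|\eta\|\|\psi\|$ by Cauchy--Schwarz.
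\end{proof}

\subsection{Uniqueness and ergodicity}

\begin{theorem}\label{thm:uniqueness}
Every incompressible solution of the martingale problem is a Markov process with semigroup $(T_t)$. In particular its law is determined by the law of $u_0$, and $\mu$ is invariant. Moreover, $\|T_t\varphi-\mu[\varphi]\|\le e^{-4\pi^2t}\|\varphi-\mu[\varphi]\|$ for all $\varphi\in\HH$.
\end{theorem}

\begin{proof}
Let $s<t$ and let $Z$ be bounded and $\CF_s$-measurable. By incompressibility there is a bounded family $(\eta_r)_{r\in[s,t]}$ in $\HH$ with $\langle\eta_r,\psi\rangle=\E[Z\psi(u_r)]$. The martingale property reads
\[
 \langle\eta_{r'}-\eta_r,\psi\rangle=\int_r^{r'}\langle\eta_q,\LL\psi\rangle\,\dd q,\qquad\psi\in\CD(\LL).
\]
Since $\CD(\LL)$ is dense, $r\mapsto\eta_r$ is weakly continuous. Let $\varphi\in\CD_{11/2}$ and $\psi_r=T_{t-r}\varphi$. Then $\psi_r\in\CD_{11/2}\subset\CD(\LL)$, so
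\[
 \langle\eta_{r'},\psi_{r'}\rangle-\langle\eta_r,\psi_r\rangle=\langle\eta_{r'},\psi_{r'}-\psi_r\rangle+\int_r^{r'}\langle\eta_q,\LL\psi_r\rangle\,\dd q.
\]
We divide by $r'-r$ and let $r'\to r$. The two terms converge to $\mp\langle\eta_r,\LL\psi_r\rangle$, so $\langle\eta_r,\psi_r\rangle$ is constant. This means that $\E[Z\varphi(u_t)]=\E[Z\,T_{t-s}\varphi(u_s)]$, and by density the identity holds for all $\varphi\in\HH$. It gives the Markov property and determines the finite-dimensional distributions. The invariance of $\mu$ is part of Lemma~\ref{lem:markov}. The exponential decay follows from~\eqref{eq:dissipative}, because $S\ge4\pi^2$ on centered functions.
\end{proof}

This completes the proof of the main result. The rest of the paper contains applications and extensions.

\subsection{Energy solutions}

The following notion is called the cylinder function martingale problem in~\cite[Section~4.4]{GP20}. We write $c_p=\sqrt{p-1}$.

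\begin{definition}\label{def:energy}
A process $u$ with paths in $C(\R_+,\mathscr S')$ is an \emph{energy solution} if:
\begin{enumerate}[i.]
\item it is incompressible;
\item for some approximation of the identity and all $f\in\mathscr S$, the limit in probability $A_t(f)=\lim_{\eps\to0}\int_0^tB^\eps(f)(u_s)\dd s$ exists, and $u_t(f)-u_0(f)-\int_0^tu_s(\Delta f)\dd s-A_t(f)$ is a continuous martingale with quadratic variation $2t\|f'\|_{L^2}^2$;
\item for all centered $F\in\CP$, all $p\ge1$ and all $0\le s\le t\le T$,
\[
 \Big\|\int_s^tF(u_r)\,\dd r\Big\|_{L^p(\P)}\le C(p,T)\,|t-s|^{1/2}\|c_{2p}^\NN S^{-1/2}F\|.
\]
\end{enumerate}
\end{definition}

\begin{remark}\label{rmk:increments}
In~\cite{GP20} condition iii.\ is displayed only for intervals that start at $0$. The proof there relies on the H\"older bounds of~\cite[Corollary~3.17]{GP18}, which use the estimate on all intervals, and this is the form that we assume. For a stationary process the two forms are equivalent, and iii.\ also holds for the stationary energy solutions of~\cite{GJ13} reweighted by an initial density in $L^2(\mu)$. We make no claim about non-stationary processes for which only the case $s=0$ is known.
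\end{remark}

\begin{theorem}\label{thm:energy}
Every energy solution solves the martingale problem. Its law is therefore determined by its initial law.
\end{theorem}

\begin{proof}
We work on a fixed interval $[0,T]$.

1. Incompressibility and hypercontractivity \cite[Theorem~1.4.1]{Nua06} give
\[
 \|F(u_r)\|_{L^p(\P)}\lesssim\|F\|_{L^{2p}(\mu)}\le\|c_{2p}^\NN F\|.
\]
Let $0<h=t-s\le1$. We apply this bound to $\1_{S\le1/h}F$, and we apply iii., extended by approximation, to $\1_{S>1/h}F$. The result is that for all $F$ with $\|c_{2p}^\NN F\|<\infty$,
\begin{equation}\label{eq:increments}
 \Big\|\int_s^tF(u_r)\,\dd r\Big\|_{L^p(\P)}\lesssim h^{1/2}\|c_{2p}^\NN(h^{-1}+S)^{-1/2}F\|.
\end{equation}

2. Let $\varphi=\Phi(u(f_1),\dots,u(f_k))\in\CP$, and let $X_t$, $A_t$, $A_t^\eps$ be the vectors with entries $u_t(f_i)$, $A_t(f_i)$, $\int_0^tB^\eps(f_i)(u_r)\dd r$. Write $C^\beta L^p=C^\beta([0,T],L^p(\P))$. The function $B^\eps(f)=\GG^\eps u(f)$ lies in the second chaos. So by~\eqref{eq:increments} and~\eqref{eq:gain} the family $(A^\eps)$ is bounded in $C^{1/2+\kappa}L^p$ for every $p$. In particular $A^\eps_t\to A_t$ in $L^p$, uniformly in $t$. By ii., the continuous semimartingales $X^\eps=X-A+A^\eps$ are bounded in $C^{1/2}L^p$, and they converge to $X$ in $L^p$, uniformly in $t$. By interpolation, $Y^\eps=\nabla\Phi(X^\eps)-\nabla\Phi(X)$ tends to $0$ in $C^\beta L^2$ for $\beta=(1-\kappa)/2$.

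Young's inequality \cite[Chapter~4]{FH14}, applied to the product $L^2\times L^2\to L^1$, states that $\|\int_s^tY\cdot\dd A\|_{L^1}\lesssim\|Y\|_{C^\beta L^2}\|A\|_{C^\gamma L^2}$ if $\beta+\gamma>1$. With $\gamma=1/2+\kappa$ it shows that $\int_s^tY^\eps\cdot\dd A^\eps\to0$ in $L^1$. Hence in It\^o's formula for $\Phi(X^\eps)$ we can replace $X^\eps$ by $X$ in the boundary terms and in all the drift terms, up to an error that vanishes in $L^1$. For bounded $\CF_s$-measurable $Z$ we obtain
\[
 \E[Z(\varphi(u_t)-\varphi(u_s))]=\lim_{\eps\to0}\ell(\LL_0\varphi+\GG^\eps\varphi),\qquad
 \ell(F):=\E\Big[Z\int_s^tF(u_r)\,\dd r\Big].
\]

3. Since $c_2=1$, the case $p=1$ of~\eqref{eq:increments} shows that $\ell$ extends to a bounded functional on $\HH^{-1}_0$. So by Lemma~\ref{lem:approx} we have $\E[Z(\varphi(u_t)-\varphi(u_s))]=\ell(\LL\varphi)$ for $\varphi\in\CP$. Both sides are continuous in $\varphi\in\HH^1_1$, and this space contains $\CD(\LL)$.
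\end{proof}

\section{Extensions}\label{sec:ext}

Apart from the rate of ergodicity, the proofs above use the equation only through the following facts: the form~\eqref{eq:dirichlet} of $S$, Lemma~\ref{lem:G}, Lemma~\ref{lem:approx} with some $\kappa\in(0,1/4]$, and a polynomial bound for $S$ on the range of $1-Q$. We now check these facts in other settings.

\subsection{Multi-component equations}

Consider, as in~\cite{FH17}, the system
\[
 \partial_tu^i=\Delta u^i+\sum_{j,l}\Gamma_{ijl}\,\partial_x(u^ju^l)+\sqrt2\,\partial_x\xi^i,\qquad i=1,\dots,d,
\]
with independent noises and with $\Gamma$ symmetric in its three indices. The reference measure is $\mu^{\otimes d}$, and the integrand in~\eqref{eq:g} becomes $\sum\Gamma_{ijl}\,\partial_xD^i_x\varphi\,D^j_xD^l_x\psi$. All estimates hold term by term. The total derivatives that we found in the proofs of Lemmas~\ref{lem:G} and~\ref{lem:approx} are still total derivatives after summation against the symmetric tensor $\Gamma$. So all the results hold for the system.

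\subsection{Fractional equations}

Let $\theta\ge3/4$ and consider on $\T$
\[
 \partial_tu=-(-\Delta)^\theta u+\partial_xu^2+\sqrt2\,(-\Delta)^{\theta/2}\xi.
\]
Now $S$ has the symbol $\sum_i|2\pi k_i|^{2\theta}$. In~\eqref{eq:dirichlet} and in the quadratic variation we replace $\partial_x$ by $(-\Delta)^{\theta/2}$, while $g$ does not change. In place of~\eqref{eq:trace} we use the trace inequality
\[
 \|x\mapsto h(x,x)\|_{H^{\sigma-1/2}(\T)}\lesssim\|h\|_{H^\sigma(\T^2)},\qquad\sigma>1/2.
\]
We take $\sigma=\theta$ and note that $1-\theta\le\theta-1/2$. This gives
\[
 |g(\varphi_n,\psi_{n+1})|\lesssim\mu\big[\|D\varphi_n\|_{H^\theta}^2\big]^{1/2}\mu\big[\|D^2\psi_{n+1}\|_{H^\theta}^2\big]^{1/2}
 \lesssim(n+1)^{1/2}\|S^{1/2}\varphi_n\|\|S^{1/2}\psi_{n+1}\|,
\]
which implies~\eqref{eq:graded}. With $\sigma=5/8$ and interpolation between $L^2$ and $H^{3/4}$, the first term of~\eqref{eq:ibp} is $\lesssim\|\psi\|^{1/6}\|S^{1/2}\psi\|^{5/6}$. So Lemma~\ref{lem:approx} holds with $\kappa=1/12$ and with $H^{2\theta}$ in place of $H^2$, and we use the state space $H^{-2\theta-1}$. For any cutoff $N_n\ge1$ of polynomial growth there is $a\ge0$ with $S\lesssim(1+\NN)^{2a}$ on the range of $1-Q$. We replace the exponents $7/2$, $9/2$, $11/2$ and $9$ by $a$, $a+1$, $a+2$ and $2a+2$. Then all the results hold, with spectral gap $(2\pi)^{2\theta}$.

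The range treated in~\cite{GP20} is $\theta>3/4$. Uniqueness of energy solutions in the critical case $\theta=3/4$ is due to Gr\"afner and Perkowski~\cite{GrP23}; see also~\cite{GPP24}.

\subsection{The real line}

For~\eqref{eq:burgers} on $\R$ we take for $\mathscr S$ the Schwartz functions and for $\mu$ the white noise. The inequality~\eqref{eq:trace} holds because $h(\cdot,y)$ vanishes at infinity, so Sections~\ref{sec:domain} and~\ref{sec:bw} do not change. In Lemma~\ref{lem:fourth} we take for $(e_k)$ the Hermite functions, which satisfy $\|e_k\|_{H^2}\lesssim k$, and we use the state space with norm $(\sum_kk^{-4}u(e_k)^2)^{1/2}$. For the approximation that leads to~\eqref{eq:increments} we use polynomials in variables $u(f)$ with $\hat f\in C_c^\infty(\R\setminus\{0\})$. In each chaos of positive order they are dense for the norm $\|F\|+\|S^{-1/2}F\|$. Thus all the results hold on $\R$, except for the exponential ergodicity.

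\subsection{Galerkin approximations}

In~\cite{GP20} the solution is obtained as a limit. For completeness we recover this description. Let $\Pi_m$ be the projection on the frequencies $|k|\le m$, and let $u^m$ solve~\eqref{eq:burgers} with the nonlinearity $\partial_x\Pi_m(\Pi_mu^m)^2$. This is a finite-dimensional diffusion plus an Ornstein--Uhlenbeck process. It exists globally and has the invariant measure $\mu$ \cite[Section~4]{GJ13}.

\begin{proposition}
If $u^m_0\sim\eta\,\dd\mu$ with $\eta\in L^2(\mu)$, then $u^m$ converges in law in $C(\R_+,H^{-4})$ to the process of Theorem~\ref{thm:existence}.
\end{proposition}

\begin{proof}
Define $g^m$, $\GG^m$ and $\LL^m$ by replacing $D$ with $\Pi_mD$ in~\eqref{eq:g}. The computation~\eqref{eq:ibp} shows that on $\CP$ the operator $\LL^m$ is the one given by It\^o's formula for $u^m$. Since $\Pi_m$ is a contraction on every Sobolev space, Lemma~\ref{lem:G} and the bound on $\LL^\pm$ in~\eqref{eq:gain} hold uniformly in $m$. So Theorems~\ref{thm:bw} and~\ref{thm:uniqueness} and Lemma~\ref{lem:fourth} apply to $\LL^m$, with uniform constants.

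Let first $\eta=1$. For fixed $m$ we have $|g^m(\varphi_n,\psi_{n+1})|\le C_m(n+1)^{3/2}\|\varphi_n\|\|\psi_{n+1}\|$, so $\GG^m\colon\HH^0_2\to\HH$ is bounded. Hence $\CD(\LL^m)\subset\HH^2_0\cap\HH^0_2$, and in this space $\CP$ is dense and $\LL^m$ is continuous with values in $\HH$. Therefore $u^m$ solves the martingale problem for $\LL^m$ and has the corresponding semigroup $T^m$. Lemma~\ref{lem:fourth} gives tightness in $C(\R_+,H^{-4})$.

If $\varphi$ is a polynomial in finitely many Fourier modes and $m$ is large, then $\GG^m\varphi$ is the restriction of $\GG\varphi$ to the frequencies $\max_i|k_i|\le m$. By density, $\GG^m\varphi\to\GG\varphi$ in $\HH^{-1}_0$ for all $\varphi\in\HH^1_1$. For $F\in\CP$ we get
\[
 R^m_1F-R_1F=R^m_1(\GG^m-\GG)R_1F\to0\qquad\text{in }\HH.
\]
By the Trotter--Kato theorem \cite[Section~3.4]{Paz83}, strong convergence of the resolvents of contraction semigroups implies $T^m_t\to T_t$ strongly. This identifies the finite-dimensional distributions of the limit. A general $\eta$ only reweights the stationary law by $\eta(u_0^m)$, and we conclude by approximating $\eta$ in $L^1(\mu)$ with bounded continuous functions.
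\end{proof}

\end{document}
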